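\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\EDdeg}{EDdeg}
\DeclareMathOperator{\pr}{pr}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sZ}{\mathscr{Z}}

\title{Morse points at infinity and nearby cycles of rescaled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Morsification, nearby cycles, characteristic cycle, local Euler obstruction, singularities at infinity, Euclidean distance degree}

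\begin{document}

\begin{abstract}
Let $f$ be a polynomial function on a complex affine variety $X\subset\bC^N$, and let $g$ be a general linear function. Maxim, Rodriguez and Wang expressed the limit in $\bC^N$ of the critical points of $f-tg$, as $t\to0$, through the vanishing cycles of $f$. We compute the limit in $\bP^N$, together with the rate and the leading coefficient of every point that escapes to infinity. The answer is given by the critical points of a linear function on finitely many varieties that do not depend on $g$. These varieties and their multiplicities come from the nearby cycles of weighted rescalings of the graph of $f$. We also determine how far the genericity of $g$ can be relaxed, and we compute the Euclidean distance degree from an arbitrary data point with no hypothesis at infinity.
\end{abstract}

\maketitle

\section{Introduction}

When the data point of a nearest point problem moves into special position, the complex critical points of the distance function may collide, may settle on a positive dimensional critical locus, or may leave every bounded set. By a theorem of Maxim, Rodriguez and Wang \cite{MRW}, the first two phenomena are governed by vanishing cycles. The purpose of this paper is to give a formula of the same kind that includes the third.

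The shape of the answer can be seen on Broughton's polynomial $f=z+z^2x$ on $\bC^2$ \cite{Br}. It has no critical points, while $f-t(\alpha x+\beta z)$ has two, given by $z^2=t\alpha$ and $2zx=t\beta-1$. Both go to infinity as $t\to0$. However, the rescaled quantities $y=t^{1/2}x$ and $w=t^{-1/2}f$ converge. Their limits are the two critical points of $w-\alpha y$ on the hyperbola $4yw=-1$, a curve that does not depend on $\alpha$ and $\beta$.

In general, let $X\subset V=\bC^N$ be an irreducible closed subvariety of dimension $d$, let $f$ be a polynomial that is nonconstant on $X$, and put $f_t=f-tg$ with $g\in V^*$ general. Write $\Eu$ for the local Euler obstruction, and $\Psi$, $\Phi$ for the nearby and vanishing cycle functors on constructible functions. For a suitable stratification $X=\bigsqcup_{i\in I}X_i$ with irreducible strata, the identity
\begin{equation}\label{eq_ni}
(-1)^{d-1}\sum_{c\in\bC}\Phi_{f-c}(\Eu_X)=\sum_{i\in I}(-1)^{\dim X_i}\,n_i\Eu_{\overline{X_i}}
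\end{equation}
defines integers $n_i\geq0$, and \cite[Theorem 1.3]{MRW} states that
\begin{equation}\label{eq_MRW}
\lim_{t\to0}\Crit(f_t|_{X_{\reg}})=\sum_{i\in I}n_i\cdot\Crit(g|_{X_i})\qquad\text{in }V.
\end{equation}
The points that go to infinity are not seen by \eqref{eq_MRW}.

For small $t>0$, the critical points of $f_t|_{X_{\reg}}$ are given by finitely many convergent Puiseux series $x(t)$, which we call \emph{trajectories}. An unbounded trajectory has the form $x(t)=t^{-a}(y+o(1))$ with $y\neq0$. We call $a\in\bQ_{>0}$ its \emph{rate}.

Given $a=p/q\in\bQ$ with $q>0$, put $t=s^q$ and $t^a=s^p$. For $c\in\bC$, consider the family of rescaled graphs
\begin{equation}\label{eq_G}
G_{a,c}=\overline{\big\{\big(t^ax,\ t^{a-1}(f(x)-c),\ s\big)\ \big|\ x\in X,\ s\in\bC^*\big\}}\subset V\times\bC\times\bC,
\end{equation}
with coordinates $(y,w,s)$. The constructible function $\psi_{a,c}=\Psi_s(\Eu_{G_{a,c}})$ on $V\times\bC$ has a unique expansion over irreducible closed subvarieties,
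\begin{equation}\label{eq_nW}
(-1)^d\,\psi_{a,c}=\sum_{W\subset V\times\bC}(-1)^{\dim W}\,n^{a,c}_W\Eu_W .
\end{equation}
The integers $n_W^{a,c}$ are nonnegative and do not depend on the choice of $q$ (see Section~\ref{sec:2}). Call $W$ \emph{dominant} if $w-g$ has a critical point on $W_{\reg}$ for general $g$. Let $J$ be the set of triples $j=(a_j,c_j,W_j)$ such that
\begin{itemize}
\item $a_j\in\bQ_{>0}$ and $c_j\in\bC$, with $c_j=0$ if $a_j\geq1$;
\item $W_j$ is dominant and is not contained in $\{y=0\}$;
\item $m_j:=n^{a_j,c_j}_{W_j}$ is nonzero.
\end{itemize}
These data depend only on $X$ and $f$. Put $C_j(g)=\Crit\big((w-g)|_{(W_j)_{\reg}}\big)$. For $y\neq0$, let $\pi(y,w)=\pi(y)=[y]$ be the corresponding point of the hyperplane at infinity $H_\infty\subset\bP^N$. Our main result is the following.

\begin{theorem}\label{thm_main}
The set $J$ is finite. For general $g$, the unbounded trajectories can be labelled by the points of the sets $C_j(g)$, $j\in J$, each point of $C_j(g)$ being used exactly $m_j$ times, so that a trajectory labelled by $(y,w)\in C_j(g)$ satisfies $y\neq0$ and
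\[
x(t)=t^{-a_j}\big(y+o(1)\big),\qquad f(x(t))=c_j+t^{1-a_j}\big(w+o(1)\big).
\]
In particular, the following holds in $\bP^N$:
\begin{equation}\label{eq_main}
\lim_{t\to0}\Crit(f_t|_{X_{\reg}})=\sum_{i\in I}n_i\cdot\Crit(g|_{X_i})+\sum_{j\in J}m_j\cdot\pi\big(C_j(g)\big).
\end{equation}
\end{theorem}

The first sum in \eqref{eq_main} arises from the same construction at $a=0$, so the proof also recovers \eqref{eq_MRW}. Negative values of $a$ give the rates at which the bounded trajectories converge (Theorem~\ref{thm_finite}).

There are three kinds of escape. Section~\ref{sec:5} shows that all of them occur.

\begin{theorem}\label{thm_types}
Let $g$ be general, and let $x(t)$ be a trajectory of rate $a=a_j$ labelled by $(y,w)\in C_j(g)$.
\begin{enumerate}
\item If $a<1$, then $g(y)\neq0$ and $f(x(t))\to c_j$, a value independent of $g$.
\item If $a=1$, then $g(y)=0$ and $f(x(t))\to w$. This value moves with $g$: it avoids any prescribed finite subset of $\bC$ when $g$ is general.
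\item If $a>1$, then $g(y)\neq0$ and $f(x(t))\to\infty$.
\end{enumerate}
Moreover, if $a_j\neq1$ and $Y_j=W_j\cap\{w=1\}\subset V$, then
\begin{equation}\label{eq_Y}
\pi\big(C_j(g)\big)=\frac1{|a_j-1|}\,\pi\big(\Crit(g|_{(Y_j)_{\reg}})\big).
\end{equation}
\end{theorem}

Thus, away from rate one, the contribution at infinity has the same form as \eqref{eq_MRW}, with the strata $X_i$ replaced by the varieties $Y_j$. Trajectories can also be counted rate by rate.

\begin{corollary}\label{cor_chi}
Let $a\in\bQ_{\geq0}$ and $c\in\bC$, with $c=0$ if $a\geq1$. For general $g$, the number of trajectories such that $t^ax(t)$ is bounded and, in case $a<1$, $f(x(t))\to c$, equals
\[
(-1)^d\chi(\psi_{a,c}|_{\mathcal U}),
\]
where $\mathcal U$ is the complement of a general affine hyperplane in $V\times\bC$.
\end{corollary}

Next, we remove the hypothesis at infinity from the formula \cite[Corollary 1.9]{MRW} for the Euclidean distance (ED) degree of \cite{DHOST}.

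\begin{corollary}\label{cor_ED}
Let $u\in V$ be any data point such that $f=\sum_\nu(x_\nu-u_\nu)^2$ is nonconstant on $X$. Then, for general $g$,
\[
\EDdeg(X)=\sum_{i\in I}n_i\,\big|\Crit(g|_{X_i})\big|+\sum_{j\in J}m_j\,\big|C_j(g)\big|.
\]
Every $W_j$ lies in $\{\sum_\nu y_\nu^2=0\}$, so all limit points at infinity are isotropic.
\end{corollary}

Finally, we drop the genericity of $g$. For a polynomial $h$, put $\Sigma(h|_X)=\{x\mid dh(x)\in T^*_XV\}$, where $T^*_XV$ is the closed conormal variety. An isolated point of this set is counted with the intersection multiplicity of $T^*_XV$ and the graph of $dh$. At a smooth point of $X$ this is the Milnor number.

Let $F_t(x)$ be any polynomial in $(x,t)$, and fix $a,k\in\bQ$. A \emph{polar part} is a finite, possibly zero, linear combination $\gamma(t)$ of negative rational powers of $t$. In \eqref{eq_G}, replace $t^{a-1}(f(x)-c)$ by $t^{a-k}F_t(x)-\gamma(t)$, choosing $q$ to clear all denominators. Let $n^\gamma_W$ be the resulting coefficients in \eqref{eq_nW}. For $\ell\in V^*$, put
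\[
Z(\ell)=\sum_\gamma\sum_W n^\gamma_W\cdot\pr_V\Sigma\big((w-\ell)|_W\big).
\]
Only finitely many terms contribute, by Theorem~\ref{thm_cycle}. We regard $Z(\ell)$ as a subset of $V$ in general, and as a set with multiplicity when it is finite.

\begin{theorem}\label{thm_any}
Let $\ell\in V^*$ be arbitrary, and let $\ell_t$ range over the convergent Puiseux series in $V^*$ that tend to $\ell$.
\begin{enumerate}
\item The set $Z(\ell)$ consists exactly of the finite limits of $t^ax(t)$, where $x(t)$ is a Puiseux series lying in $\Sigma\big((F_t-t^k\ell_t)|_X\big)$ for some $\ell_t$.
\item If $Z(\ell)$ is finite, then for every $\ell_t$ we have, with multiplicities,
\[
\lim_{t\to0}\ t^a\,\Sigma\big((F_t-t^k\ell_t)|_X\big)=Z(\ell)\qquad\text{in }V.
\]
\item The set $Z(\ell)$ is finite for general $\ell$. If $\Sigma(F_t|_X)$ is finite for all but finitely many $t$, then $Z(0)$ is finite for all sufficiently large $k$.
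\end{enumerate}
\end{theorem}

For $F_t=f$ and $k=1$, this identifies the exact genericity condition. The limit formula holds for all perturbations $tg+o(t)$ if $Z(g)$ is finite, and otherwise no finite set contains all their limits. For $F_t=f-tg$ with $g$ any polynomial such that $\Sigma(F_t|_X)$ is generically finite, parts (2) and (3) still compute the limit. In that case the cycles depend on $g$, and we give no explicit bound on $k$. This dependence cannot be avoided: Example~\ref{ex_no} shows that for a special linear $g$ the limit is not determined by $g$ and the data of Theorem~\ref{thm_main}.

Let us compare these results with earlier work. In \cite[Corollary 1.8]{MRW}, the total number of escaping points is obtained by subtracting the bounded ones from an Euler characteristic. The integers $n_i$ were studied further in \cite{MT1,Ti}. The closest work is that of Maxim and Tib\u ar \cite{MT2}. For a given $g$, they count the points tending to each limit, finite or infinite, by intersection multiplicities of the branches of the polar curve of $(g,f)$. They also observe that $f$ may have a finite or an infinite limit along an escaping trajectory. Theorem~\ref{thm_main} gives instead a topological formula whose data are independent of $g$, and it determines rates and leading coefficients. The formula of \cite[Theorem 4.1]{MT2} uses the intersection number of a polar branch with $H_\infty$. This is the pole order of $g$ only when the limit point lies off $\{g=0\}$, which by Theorem~\ref{thm_types} fails exactly at rate one. Example~\ref{ex_one} shows that the formula, as stated in the arXiv version, needs this as an extra hypothesis. For plane curves, the escape of critical points of the distance function to isotropic points is analyzed in \cite{JST}. Exponents of critical points of $f+\varepsilon g$ near the origin are studied through Newton polyhedra in \cite{Se}.

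Our main tool is the Lagrangian specialization theorem of Sabbah \cite{Sa} and Ginsburg \cite{G}; see \cite{FKT} for a recent treatment. Its use with unweighted rescalings goes back to the specializations to the tangent cone \cite{LT} and to the asymptotic cone \cite{Gr}. For $F_t=f$, $k=1$ and $a=0$, our Theorem~\ref{thm_cycle} is a form of Massey's description of the characteristic cycle of vanishing cycles \cite[Theorem 2.10]{Ma}.

Section~\ref{sec:2} collects the facts we need about limits and conormal varieties. Section~\ref{sec:3} relates the nearby cycles of the rescaled graphs to degenerations of the variety of critical points. The theorems above are proved in Section~\ref{sec:4}, and Section~\ref{sec:5} contains applications and examples.

\section{Preliminaries}\label{sec:2}

\subsection{Limits of sets and cycles}
Limits of sets with multiplicity are understood as in \cite[Section 2.1]{MRW}. The multiplicity of the limit at a point is the number of points lying in a small neighborhood of it when $t$ is small enough.

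Let $A$ be an affine space, and let $\sZ\subset A\times\bC$ be an irreducible closed subvariety on which the last coordinate $s$ is nonconstant. We write $\sZ_{s_0}$ for the divisor of $s-s_0$, viewed as a cycle in $A$. It is the pushforward of the corresponding divisor on the normalization of $\sZ$ \cite[Chapter 1]{Fu}. The cycle $\sZ_0$ is unchanged by a base change $s\mapsto s^e$, since the pulled back family is flat and has the same fiber over $0$. We may therefore replace $q$ by a multiple whenever convenient.

We use conservation of number in the following form. Here and below, $\zeta$ is the coordinate on $V^*$.

\begin{lemma}\label{lemma_cons}
Let $\sZ\subset A\times V^*\times\bC$ be as above, of dimension $N+1$. Let $(z,\ell)$ be an isolated point of $|\sZ_0|\cap\{\zeta=\ell\}$, with intersection multiplicity $\mu$. If $B$ is a small ball around $z$ and $(\ell',s)$ is close enough to $(\ell,0)$, then $\sZ_s$ meets $B\times\{\ell'\}$ in exactly $\mu$ points, counted with multiplicity.
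\end{lemma}
\begin{proof}
Near $(z,\ell,0)$, the map $(\zeta,s):\sZ\to V^*\times\bC$ is a finite branched covering. Both numbers are equal to its degree; see \cite[Section 10.2]{Fu}.
\end{proof}

\subsection{Nearby cycles and conormal varieties}
Let $M$ be an affine space, and let $G\subset M\times\bC$ be an irreducible closed subvariety of dimension $d+1$ on which $s$ is nonconstant. The value of $\Psi_s(\Eu_G)$ at a point of $M$ is the Euler characteristic of the Milnor fiber of $s|_G$ at that point, weighted by $\Eu_G$. The \emph{relative conormal variety} of $G$ is the closure in $T^*M\times\bC$ of the conormal spaces to the fibers of $s$, taken at the points of $G_{\reg}$ where $s$ is a submersion.

\begin{theorem}[{\cite[Th\'eor\`eme 4.3]{Sa}, \cite[Theorem 5.5]{G}; see \cite[Theorem 3.55]{MS}}]\label{thm_Sabbah}
The divisor of $s$ on the relative conormal variety of $G$ is $\sum_Wn_W[T^*_WM]$, where
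\[
(-1)^d\,\Psi_s(\Eu_G)=\sum_W(-1)^{\dim W}n_W\Eu_W .
\]
\end{theorem}

In particular, the coefficients in \eqref{eq_nW} are nonnegative and independent of $q$.

\subsection{Critical points on subvarieties of $V\times\bC$}\label{ss_Lambda}
For an irreducible closed subvariety $W\subset V\times\bC$, put
\[
\Lambda_W=\big\{(y,w,\zeta)\in V\times\bC\times V^*\ \big|\ dw-\zeta\,dy\in T^*_W(V\times\bC)\text{ at }(y,w)\big\}.
\]
The open part of $T^*_W(V\times\bC)$ where the coefficient of $dw$ is nonzero is isomorphic to $\Lambda_W\times\bC^*$. Hence $\Lambda_W$ is either empty or irreducible of dimension $N$. It is empty exactly when $W$ is \emph{vertical}, that is, of the form $S\times\bC$. The tautological one-form vanishes on a conormal variety, so
\begin{equation}\label{eq_contact}
dw=\zeta\,dy\qquad\text{on }\Lambda_W.
\end{equation}

The fiber of $\Lambda_W\to V^*$ over $\ell$ is $\Sigma((w-\ell)|_W)$, and $W$ is dominant if and only if this map is dominant. By generic smoothness, the fiber over a general $g$ is reduced and misses any prescribed proper closed subset of $\Lambda_W$. In particular it equals $\Crit((w-g)|_{W_{\reg}})$. Let $\pr$ denote the projection that forgets $w$.

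\begin{lemma}\label{lemma_finite}
The map $\pr:\Lambda_W\to V\times V^*$ is finite.
\end{lemma}
\begin{proof}
Let $R$ be the subalgebra of $\bC(\Lambda_W)$ generated by the coordinates of $y$ and $\zeta$. By \eqref{eq_contact}, $w$ is algebraic over the fraction field of $R$. Let $\widetilde R$ be the integral closure of $R$ in $\bC(\Lambda_W)$. If $w$ had a pole along a prime divisor of $\operatorname{Spec}\widetilde R$, then so would $dw=\zeta\,dy$, which is impossible. Hence $w\in\widetilde R$.
\end{proof}

\section{The characteristic cycles of the rescaled graphs}\label{sec:3}

Fix a polynomial $F_t(x)$ and $a,k\in\bQ$. Let
\[
L_t=\{(x,\eta)\in V\times V^*\mid \eta-dF_t(x)\in T^*_XV\},
\]
and let $\sL\subset V\times V^*\times\bC$, with coordinates $(y,\zeta,s)$, be the closure of
\[
\sL^\circ=\{(t^ax,\ t^{-k}\eta,\ s)\mid (x,\eta)\in L_t,\ s\in\bC^*\}\cong T^*_XV\times\bC^*.
\]
This variety is irreducible of dimension $N+1$. For $s\neq0$,
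\begin{equation}\label{eq_fiber}
\sL_s\cap\{\zeta=\ell\}=t^a\,\Sigma\big((F_t-t^k\ell)|_X\big).
\end{equation}
The function $H=t^{a-k}F_t(x)$ is regular on $\sL^\circ$. Since $\eta-dF_t$ is conormal to $X$,
\begin{equation}\label{eq_dH}
dH\equiv\zeta\,dy\pmod{ds}\qquad\text{on }\sL^\circ.
\end{equation}

For a polar part $\gamma$, let $\sL^\gamma\subset V\times\bC\times V^*\times\bC$ be the closure of the graph of $w=H-\gamma$ over $\sL^\circ$. It is the slice of the relative conormal variety of the family of rescaled graphs on which the coefficient of $dw$ equals $1$. The relative conormal variety is conic, so Theorem~\ref{thm_Sabbah} gives
\begin{equation}\label{eq_Lgamma}
\sL^\gamma_0=\sum_Wn^\gamma_W\,[\Lambda_W].
\end{equation}

\begin{theorem}\label{thm_cycle}
We have $\sL^\gamma_0=0$ for all but finitely many polar parts $\gamma$, and
\begin{equation}\label{eq_cycle}
\sL_0=\sum_\gamma\sum_Wn^\gamma_W\,\pr_*[\Lambda_W].
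\end{equation}
Suppose that $F_t=f$, $k=1$ and $\sL^\gamma_0\neq0$. Then $\gamma=ct^{a-1}$ for some $c\in\bC$ if $a<1$, and $\gamma=0$ if $a\geq1$.
\end{theorem}

\begin{proof}
Let $\nu:\widetilde\sL\to\sL$ be the normalization. Near a general point of a component of $\{s=0\}\subset\widetilde\sL$, the function $s$ is a power $\tau^m$ of a local coordinate. Make a base change whose order is divisible by all these $m$. Then $s$ vanishes to order one along every component $E$ of $\{s=0\}$, and this remains true after any further base change. Hence
\begin{equation}\label{eq_E}
\sL_0=\sum_E\nu_*[E].
\end{equation}

Choose analytic coordinates $(z,s)$ at a general point of $E$, and expand $H=\sum_rH_r(z)s^r$. The functions $y$ and $\zeta$ are holomorphic there. By \eqref{eq_dH}, the form $\sum_rs^r\,dH_r(z)$ is holomorphic, so $H_r$ is constant for every $r<0$. Thus there is a unique polar part $\gamma_E$ such that $H-\gamma_E$ is regular at the generic point of $E$. As a function of $t$, it is unaffected by further base change.

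Now fix $\gamma$, and enlarge $q$ so that $\gamma$ is a Laurent polynomial in $s$. The projection $\sL^\gamma\to\sL$ is birational and induces a morphism of normalizations $\widetilde\sL^\gamma\to\widetilde\sL$. We claim that it identifies the components of $\{s=0\}$ in $\widetilde\sL^\gamma$ with the divisors $E$ for which $\gamma_E=\gamma$.

Let $D$ be such a component. By \eqref{eq_Lgamma}, it maps onto some $\Lambda_W$. By Lemma~\ref{lemma_finite}, its image in $\sL$ has dimension $N$, so it dominates some $E$. The local rings of $D$ and $E$ are discrete valuation rings of the same field and one dominates the other, so they coincide. In particular $w=H-\gamma$ is regular along $E$, that is, $\gamma_E=\gamma$.

Conversely, suppose that $\gamma_E=\gamma$. Then the local ring of $E$ contains the coordinate ring of $\sL^\gamma$, and hence that of $\widetilde\sL^\gamma$. Its center on $\widetilde\sL^\gamma$ lies in $\{s=0\}$ and dominates $E$, so it is a divisor $D$ as above. This proves the claim, and therefore
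\[
\pr_*\sL^\gamma_0=\sum_{E:\ \gamma_E=\gamma}\nu_*[E].
\]
It follows that $\sL_0^\gamma\neq0$ only if $\gamma$ is one of the finitely many $\gamma_E$. Summing over $\gamma$ and using \eqref{eq_Lgamma} and \eqref{eq_E} gives \eqref{eq_cycle}.

Finally, let $F_t=f$ and $k=1$. Since $f$ does not involve $t$, the identity
\begin{equation}\label{eq_df}
df=t\,\zeta\,dx,\qquad x=t^{-a}y,
\end{equation}
holds on $\sL^\circ$ exactly, and not only modulo $ds$. In the coordinates $(z,s)$ it gives $s\,\partial_sf=O(t^{1-a})$. So in the expansion $f=\sum_rf_r(z)s^r$, all terms with $r<q(1-a)$ and $r\neq0$ vanish. The polar part of $H=t^{a-1}f$ is therefore $f_0\,t^{a-1}$ if $a<1$, and zero if $a\geq1$. In the first case $f_0$ is constant, as shown above.
\end{proof}

When $F_t=f$ and $k=1$, we write $L$ for $L_t$ and $K_a$ for the cycle $\sL_0$. The coefficients $n_W^\gamma$ that occur in \eqref{eq_cycle} are then the $n_W^{a,c}$, with $c=0$ if $a\geq1$.

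\begin{lemma}\label{lemma_Grobner}
As $a$ ranges over $\bQ$, the support $|K_a|$ takes only finitely many values. For all but finitely many $a$, no component of $|K_a|$ other than $\{y=0\}$ dominates $V^*$.
\end{lemma}
\begin{proof}
Give the coordinates $x$ the weight $a$ and the coordinates $\eta$ the weight $-1$. Then $|K_a|$ is the zero set of the initial ideal of the ideal of $L$ \cite[Section 15.8]{Ei}. A polynomial ideal has only finitely many initial ideals: after homogenizing, this is the finiteness of the Gr\"obner fan \cite[Chapters 1--2]{St}. This proves the first statement.

For all but finitely many $a$, the same initial ideal also occurs for some $a'\neq a$. It is then homogeneous for two independent gradings, hence homogeneous in $y$ and in $\zeta$ separately. So each component of $|K_a|$ is invariant under scaling $y$. A component that dominates $V^*$ has dimension $N$, so its general fiber is finite. It must therefore be $\{y=0\}$.
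\end{proof}

\begin{remark}\label{rem_zero}
The family $G_{0,c}$ is the deformation to the normal cone of $\{f=c\}$, and $\psi_{0,c}$ is the Verdier specialization of $\Eu_X$ \cite{Ve}. For $y\in f^{-1}(c)$, its value at $(y,w)$ is $\Psi_{f-c}(\Eu_X)(y)$ if $w\neq0$, and $\Eu_X(y)$ if $w=0$. Thus
\[
\psi_{0,c}=\Psi_{f-c}(\Eu_X)\boxtimes1_{\bC}-\Phi_{f-c}(\Eu_X)\boxtimes1_{\{0\}}.
\]
The first term involves only vertical varieties. By \eqref{eq_ni}, the nonvertical varieties at $a=0$ are the $\overline{X_i}\times\{0\}$, with coefficients $n_i$. Hence $K_0=\sum_in_i[T^*_{\overline{X_i}}V]$.
\end{remark}

\section{The limit of critical points}\label{sec:4}

\subsection{General linear perturbations}
In this subsection and the next, $F_t=f$ and $k=1$. A pair $(a,c)\in\bQ\times\bC$ is always assumed to satisfy $c=0$ if $a\geq1$.

\begin{proposition}\label{prop_count}
There are only finitely many triples $(a,c,W)$ with $n^{a,c}_W\neq0$, $W$ dominant and $W\not\subset\{y=0\}$. For general $g$, the following hold for all $a\in\bQ$ at once.
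\begin{enumerate}
\item If $x(t)$ is a trajectory and $t^ax(t)$ is bounded, then there is a unique $c$ such that $t^{a-1}(f(x(t))-c)$ is bounded.
\item For each $c$, the finite limits of $\big(t^ax(t),\,t^{a-1}(f(x(t))-c)\big)$, taken over all trajectories, form the set with multiplicity
\[
\sum_Wn^{a,c}_W\cdot\Crit\big((w-g)|_{W_{\reg}}\big).
\]
\item In this sum, the points coming from any $W\not\subset\{y=0\}$ have $y\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(a,c,W)$ be a triple as in the first sentence. By Theorem~\ref{thm_cycle} and Lemma~\ref{lemma_finite}, $\pr(\Lambda_W)$ is a component of $|K_a|$ that dominates $V^*$ and differs from $\{y=0\}$. By Lemma~\ref{lemma_Grobner}, only finitely many $a$ occur. For each of them, Theorem~\ref{thm_cycle} leaves finitely many pairs $(c,W)$.

We impose three conditions on $g$.
\begin{enumerate}
\item[(a)] For all but finitely many $t$, the fiber of $L\to V^*$ over $tg$ is finite, reduced, and lies over $X_{\reg}$.
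\item[(b)] No nondominant component of any $|K_a|$ meets $\{\zeta=g\}$.
\item[(c)] For each of the finitely many triples above, the fiber of $\Lambda_W$ over $g$ is reduced and lies over $W_{\reg}\setminus\{y=0\}$.
\end{enumerate}
Each holds on a dense Zariski open subset of $V^*$. For (a), the fibers have the stated properties over a dense open set, and it suffices that $g$ lie in that set. For (b), use Lemma~\ref{lemma_Grobner}. Condition (c) gives (3).

To prove (1), let $\gamma$ be the polar part of the Puiseux series $t^{a-1}f(x(t))$. The arc $\big(t^ax(t),\,t^{a-1}f(x(t))-\gamma,\,g,\,s\big)$ lies in $\sL^\gamma$ and converges, so $\sL^\gamma_0\neq0$. By Theorem~\ref{thm_cycle}, $\gamma$ is $ct^{a-1}$ if $a<1$ and zero otherwise. Uniqueness is clear.

To prove (2), take this $\gamma$ for the given $(a,c)$, and consider a variety $W$ occurring in \eqref{eq_Lgamma}. If $W$ is not dominant, then $\Lambda_W$ does not meet $\{\zeta=g\}$, by (b). If $W$ is dominant, then it is either covered by (c) or is a point of the line $\{y=0\}$, since that line itself is vertical. In all cases $\Lambda_W$ meets $\{\zeta=g\}$ transversally in $\Crit((w-g)|_{W_{\reg}})$. By (a), for small $s>0$ the intersection of $\sL^\gamma_s$ with $\{\zeta=g\}$ is transversal and consists of the points $\big(t^ax(t),\,t^{a-1}(f(x(t))-c),\,g\big)$, one for each trajectory. Now apply Lemma~\ref{lemma_cons} to $\sL^\gamma$.
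\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The finiteness of $J$ is part of Proposition~\ref{prop_count}. For an unbounded trajectory, there is exactly one $a>0$ such that $t^ax(t)$ has a finite nonzero limit $y$, and then $x(t)\to[y]$ in $\bP^N$. For each $a>0$, Proposition~\ref{prop_count} matches the trajectories of rate $a$ with the points of $\sum_{a_j=a}m_jC_j(g)$, with the stated asymptotics. For $a=0$, the same proposition and Remark~\ref{rem_zero} show that the bounded trajectories converge to $\sum_in_i\Crit(g|_{X_i})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_types}]
Write $W=W_j$ and $a=a_j=p/q$. The variety $G_{a,c_j}$ is invariant under $(y,w,s)\mapsto(\lambda^py,\lambda^{p-q}w,\lambda s)$ for $\lambda\in\bC^*$. Hence $\psi_{a,c_j}$, and therefore $W$, is invariant under $(y,w)\mapsto(\lambda^py,\lambda^{p-q}w)$. The generating vector field is tangent to $W$, which gives
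\begin{equation}\label{eq_Euler}
(a-1)\,w=a\,\zeta(y)\qquad\text{on }\Lambda_W.
\end{equation}

The function $w$ is nonconstant on $W$. Otherwise $W$ would be the product of a point and a cone of positive dimension. Then $\Lambda_W$ would be invariant under scaling $y$, and so could not dominate $V^*$. Consequently, for general $g$, the values of $w$ on $C_j(g)$ avoid any prescribed finite set, and in particular are nonzero. Statements (1)--(3) now follow from \eqref{eq_Euler} and Theorem~\ref{thm_main}.

Let $a\neq1$ and $Y=Y_j$. The map
\[
\bC^*\times Y\longrightarrow W\setminus\{w=0\},\qquad(\lambda,y)\longmapsto(\lambda^py,\lambda^{p-q})
\]
is an unramified covering of degree $|p-q|$. It pulls $w-g$ back to $\lambda^{p-q}-\lambda^pg(y)$. The critical points of this function on $\bC^*\times Y_{\reg}$ are the pairs with
\begin{equation}\label{eq_lambda}
y\in\Crit(g|_{Y_{\reg}}),\qquad p\,\lambda^qg(y)=p-q.
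\end{equation}

We claim that $g(y)\neq0$ on $\Crit(g|_{Y_{\reg}})$ for general $g$. If not, there is a component $Y'$ of $Y$ whose conormal variety dominates $V^*$ and satisfies $\zeta(y)\equiv0$. The second property says that $Y'$ is a cone, and the first then forces $Y'=\{0\}$. But $\bC^*\times Y'$ has dense image in $W$, and $W\not\subset\{y=0\}$. This proves the claim.

Thus the solutions of \eqref{eq_lambda} map $q$-to-one onto $\Crit(g|_{Y_{\reg}})$, and $|p-q|$-to-one onto $C_j(g)$. Both maps preserve $[y]$, and $q/|p-q|=1/|a-1|$. This gives \eqref{eq_Y}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_chi}]
By Proposition~\ref{prop_count}, the number in question is
\[
\sum_Wn_W^{a,c}\,\big|\Crit((w-g)|_{W_{\reg}})\big|.
\]
By the theorem of Seade, Tib\u ar and Verjovsky \cite[Equation (2)]{STV}, a general linear function has $(-1)^{\dim W}\chi(\Eu_W|_{\mathcal U})$ critical points on $W_{\reg}$. A general linear function on $V\times\bC$ is a multiple of $w-g$ with $g$ general, so \eqref{eq_nW} gives the result.
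\end{proof}

\subsection{The bounded trajectories}
The same cycles, taken on a normal slice, split each $n_i$ according to the speed of convergence. For an isolated critical point on a smooth variety, these speeds are a reformulation of Teissier's polar quotients \cite{Te}.

\begin{theorem}\label{thm_finite}
Let $X_i$ be a stratum with $n_i>0$ on which a general linear function has critical points, and let $c$ be the value of $f$ on $X_i$. There are $r_1,\dots,r_{n_i}\in\bQ_{>0}$ such that, for general $g$ and every $P\in\Crit(g|_{X_i})$, the trajectories converging to $P$ can be numbered so that $\|x_\nu(t)-P\|\asymp t^{r_\nu}$.

Let $S$ be a general affine subspace of codimension $\dim X_i$, with a point of $S\cap X_i$ as its origin. Form the coefficients $n_W^{-r,c}$ for $f$ on $X\cap S\subset S$, summing over the irreducible components of $X\cap S$. Then, for general $\ell\in S^*$,
\[
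\big|\{\nu\mid r_\nu=r\}\big|=\sum_{W\not\subset\{y=0\}}n_W^{-r,c}\,\big|\Crit((w-\ell)|_{W_{\reg}})\big|.
\]
\end{theorem}

\begin{proof}
Take linear coordinates $x=(x',x'')$ in which $S$ is a general fiber of $x'$, with dual coordinates $(\zeta',\zeta'')$. Near a general point, $X_i$ is a graph $x''=\sigma(x')$. Put
\[
v=x''-\sigma(x'),\qquad\xi=\zeta'+\zeta''\circ d\sigma .
\]
Then $\zeta\,dx=\xi\,dx'+\zeta''dv$, and $T=T^*_{\overline{X_i}}V$ is locally given by $v=\xi=0$.

Consider $\widetilde\sL$ for $a=0$, with $q$ as in the proof of Theorem~\ref{thm_cycle}. By Remark~\ref{rem_zero}, $T$ has multiplicity $n_i$ in $K_0$. So, over a neighborhood of a general point of $T$, the variety $\widetilde\sL$ consists of $n_i$ smooth sheets. On each sheet $s$ is a submersion, and $\{s=0\}$ maps isomorphically to an open subset of $T$. Hence $(x',\zeta'',s)$ are coordinates on the sheet. Since $T$ dominates $V^*$, so are $(\zeta,s)$.

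On a given sheet, $v$ equals $t^r$ times a nowhere vanishing vector, for some $r>0$. Here $qr$ is the order of the ideal of $\overline{X_i}$ along the corresponding divisor $E$, which is finite because $X\neq\overline{X_i}$. The resulting numbers $r_1,\dots,r_{n_i}$ do not depend on the general point of $T$. In the coordinates $(x',\zeta'',s)$, equation \eqref{eq_df} gives
\[
\partial_sf=t\,\zeta''\partial_sv,\qquad t\,\xi=\partial_{x'}f-t\,\zeta''\partial_{x'}v .
\]
The first identity shows that $f-c$ is divisible by $t^{1+r}$. The second then shows that $\xi=O(t^r)$.

For general $g$, the point $(P,g)$ is a general point of $T$. The curves $\{\zeta=g\}$ on the $n_i$ sheets are the trajectories converging to $P$. Along such a curve, $\xi$ is the differential of $g|_{X_i}$ at $(x',\sigma(x'))$. As $P=(P',P'')$ is a nondegenerate critical point of $g|_{X_i}$, we get $x'-P'=O(t^r)$. Since $\|v\|\asymp t^r$, it follows that $\|x(t)-P\|\asymp t^r$.

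Now let $P$ be the chosen point of $S\cap X_i$, and consider the curves $\{x'=P',\ \zeta''=\ell\}$ on the sheets. For small $s\neq0$ they lie over points of $X_{\reg}$ where $x'|_X$ is a submersion, and there $\zeta'$ is determined by $x$, $\zeta''$ and $s$. They therefore give $n_i$ distinct trajectories of $f-t\ell$ on $X\cap S$, with $\|x(t)-P\|=\|v\|\asymp t^{r_\nu}$. Vanishing cycles and Euler obstructions commute with transversal slicing (see \cite[Lemma 4.3.4]{Sch} and \cite[Section 3.1]{MT1}). So the coefficient of $P$ in \eqref{eq_MRW} for the slice is $n_i$, and no other trajectory of the slice converges to $P$. Proposition~\ref{prop_count}, applied to the slice with $a=-r$, gives the formula.
\end{proof}

\subsection{Arbitrary perturbations}

\begin{proof}[Proof of Theorem~\ref{thm_any}]
By Theorem~\ref{thm_cycle}, the set $Z(\ell)$ is the fiber of $|\sL_0|$ over $\ell$.

(1) By \eqref{eq_fiber}, every limit as in the statement lies in this fiber. Conversely, each point $(y,\ell,0)\in\sL$ lies on an irreducible curve in $\sL$ that is not contained in $\{s=0\}$. A Puiseux parametrization of this curve provides $x(t)$ and $\ell_t$.

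(2) By \eqref{eq_fiber} and Lemma~\ref{lemma_cons}, the limit is the intersection cycle of $\sL_0$ with $\{\zeta=\ell\}$. By \eqref{eq_cycle}, Lemma~\ref{lemma_finite} and the projection formula, this cycle is $Z(\ell)$.

(3) The first claim holds because $|\sL_0|$ has dimension at most $N$. For the second, let $\mathscr M$ be the variety $\sL$ formed with $k=0$, and use the coordinates $(y,\eta,s)$ on it. Choose a polynomial $\delta(s)$ with $\delta(0)\neq0$ such that $\Sigma(F_t|_X)$ is finite whenever $s\delta(s)\neq0$. Let $C\subset V\times\bC$ be the closure of $\mathscr M\cap\{\eta=0,\ s\delta\neq0\}$. It has dimension at most one and meets $\{s=0\}$ in a finite set.

Let $h_1,\dots,h_n$ generate the ideal of $C$. Each $s\delta h_\nu$ vanishes on $\mathscr M\cap\{\eta=0\}$. By the Nullstellensatz, there is an $e$ such that every $(s\delta h_\nu)^e$ lies in the ideal of $\bC[\mathscr M]$ generated by the coordinates of $\eta$. Suppose that $qk>e$. By (1), a point of $Z(0)$ is the limit of $y$ along an arc in $\mathscr M$ on which $\eta=O(t^k)$. On this arc $h_\nu^e=O(s^{qk-e})$ tends to zero. Hence $Z(0)$ is contained in the finite set $C\cap\{s=0\}$.
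\end{proof}

\section{Applications and examples}\label{sec:5}

\subsection{Polynomials on affine space}

\begin{ex}[Rate less than one]
Let $h(x)$ be a homogeneous polynomial of degree $e\geq1$ on $\bC^n$ whose gradient map $\bP^{n-1}\dashrightarrow\bP^{n-1}$ has degree $\delta>0$. The polynomial $f=z+z^2h(x)$ on $\bC^{n+1}$ has no critical points. For $g=\alpha(x)+\beta z$, the critical points of $f_t$ are
\[
x=\Big(\frac{(1-t\beta)^2}{t}\Big)^{1/(e+1)}y,\qquad z=\frac{t\beta-1}{2h(x)},\qquad\text{where}\quad\frac{dh(y)}{4h(y)^2}=\alpha .
\]
Thus $J$ has a single element, with
\[
a=\frac1{e+1},\qquad c=0,\qquad W=\{z=0,\ 4w\,h(y)=-1\},\qquad m=1.
\]
Here $Y=\{z=0,\ h=-1/4\}$, on which $g$ has $e\delta$ critical points. Formula \eqref{eq_Y} multiplies this number by $(e+1)/e$. The limit is $e+1$ times the fiber of the gradient map over $[\alpha]$, placed in $H_\infty$.
\end{ex}

\begin{ex}[Rate one]\label{ex_one}
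Let $f=x_1x_3+x_1x_2x_3^2$ on $\bC^3$ and $g=g_1x_1+g_2x_2+g_3x_3$. In terms of $\theta=x_2x_3$, the critical points of $f_t$ are given by
\[
x_1=\frac{tg_3}{1+2\theta},\qquad x_3=\frac{tg_1}{1+\theta},\qquad g_2(1+2\theta)(1+\theta)^2=t^2g_1^2g_3 .
\]
The two solutions with $\theta\to-1$ converge to the critical points of $g$ on the curve $\{x_1=0,\ x_2x_3=-1\}$. The third has $\theta\to-1/2$, and
\[
x(t)=\frac1t\Big(\frac{g_2}{4g_1^2},\,-\frac1{4g_1},\,0\Big)+O(t),\qquad f(x(t))=\frac{g_2}{4g_1}+2g_1g_3t^2+O(t^4).
\]
So $J$ has a single element, with $a=1$, $W=\{y_3=0,\ y_1+4wy_2=0\}$ and $m=1$. The limit point $[g_2:-g_1:0]$ lies on $\{g=0\}$ for every general $g$, and the limit value of $f$ moves with $g$.

The polar branch traced by this trajectory has uniformizer $t$ and meets $H_\infty$ with multiplicity $1$, and $f-g_2/(4g_1)$ has order $2$ on it. The expression in \cite[Theorem 4.1]{MT2} is the sum of these two numbers, namely $3$. However, exactly one critical point goes to infinity.
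\end{ex}

\subsection{Semidefinite programming}

\begin{ex}[Rate greater than one]
In \cite[Section 5.2]{MRW}, the function $f=-x_1$ is considered on the algebraic boundary $X=\{2x_2^2=-x_1^3-3x_1^2+x_1+3\}$ of a spectrahedron. It is shown there that one of the four critical points of $f_t$ goes to infinity. The family $G_{3,0}$ is given by
\[
y_1=-tw,\qquad2y_2^2=w^3-3t^2w^2-t^4w+3t^6,
\]
and its special fiber is the cuspidal cubic $W=\{y_1=0,\ 2y_2^2=w^3\}$. The function $\psi_{3,0}$ equals $1$ on $W_{\reg}$ and $\chi(X)=-1$ at the cusp, where $\Eu_W=2$. Hence
\[
-\psi_{3,0}=-\Eu_W+3\cdot1_{\{0\}}.
\]
The origin accounts for the three bounded trajectories. For $g=g_1x_1+g_2x_2$, the function $w-g$ has one critical point on $W_{\reg}$, at $y_2=16/(27g_2^3)$. So the fourth trajectory has rate $3$, with $x_2(t)\sim16/(27g_2^3t^3)$.
\end{ex}

\subsection{Euclidean distance degree}

\begin{proof}[Proof of Corollary~\ref{cor_ED}]
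Up to a constant, the squared distance from $u+t\epsilon$ is $f-tg$ with $g=2\sum_\nu\epsilon_\nu x_\nu$. For general $\epsilon$ and small $t\neq0$, it has $\EDdeg(X)$ critical points on $X_{\reg}$. Taking degrees in \eqref{eq_main} gives the formula. On $G_{a,c}$ we have
\[
\sum_\nu(y_\nu-t^au_\nu)^2=t^{2a}c+t^{a+1}w.
\]
For $a>0$, this reduces to $\sum_\nu y_\nu^2=0$ at $s=0$.
\end{proof}

\begin{ex}
Let $X=\{x_2(x_1^2+x_2^2+x_3^2)=x_1\}\subset\bC^3$ and $u=0$. The family $G_{1,0}$ is given by $\sum_\nu y_\nu^2=t^2w$ and $y_1=wy_2$. Its special fiber
\[
W=\{y_1=wy_2,\ (1+w^2)y_2^2+y_3^2=0\}
\]
is reduced, irreducible, and smooth away from $\{y=0\}$. So $W$ is the only variety that can contribute at rate one, and its coefficient is $1$.

Locally, parametrize $W_{\reg}$ by $y=\lambda\,b(\theta)$ and $w=b_1(\theta)/b_2(\theta)$, where $b$ parametrizes the isotropic conic. The critical equations of $w-g$ are $g(b(\theta))=0$ and $\lambda\,(g\circ b)'(\theta)=w'(\theta)$. For general $g$ they have two solutions. Hence exactly two critical points of the squared distance from $t\epsilon$ escape at rate one. They tend to the two isotropic directions orthogonal to $\epsilon$, which move with $\epsilon$.
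\end{ex}

\subsection{Special perturbations}

\begin{ex}\label{ex_no}
For $b\in\bC$, let $X^b=\{x_3=x_1(x_2-b)\}\subset\bC^3$ and $f=x_1^2$. Translation by $(0,b,0)$ preserves $f$ and carries $X^0$ to $X^b$. For $a>0$, it induces an isomorphism of the families $G_{a,c}$ that is the identity over $s=0$. So $\psi_{a,c}$ does not depend on $b$. Neither does \eqref{eq_ni}, whose only term is the $x_2$-axis with coefficient $1$. Thus all the data in Theorem~\ref{thm_main} are independent of $b$.

Now take the special linear function $g=x_3$. For every $t\neq0$, the function $f_t=x_1^2-tx_1(x_2-b)$ has exactly one critical point on $X^b$, namely the Morse point $(0,b,0)$. The limit therefore depends on $b$, and no formula in terms of $g$ and those data can hold for all linear $g$. In accordance with Theorem~\ref{thm_any}, the set $Z(g)$ for $a=0$ is the whole $x_2$-axis.
\end{ex}

\end{document}
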